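\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[top=2.5cm, bottom=2.5cm, left=2.8cm, right=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\jr}{{\mathcal{R}}}
\newcommand{\Ps}{{\mathcal{P}}}
\newcommand{\samp}{{\mathcal{X}}}

\begin{document}

\title{Sharp Inequalities for $f$-divergences by Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guntuboyina, Saha and Schiebinger proved that a sample space of $m+2$
points suffices for optimizing one $f$-divergence under constraints on
$m$ others. Their proof combines an integral representation of
$f$-divergences, Choquet's theorem and an analysis of extreme points.
We give a self-contained proof of about a page, which uses one
separating hyperplane in finite dimensions and one linear dependence.
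It also removes their finiteness assumption in the minimization
problem. A short additional argument shows that the joint range of $m$
divergences is attained on $m+1$ points, and that this number is
optimal.
\end{abstract}

\section{Introduction}

Suppose that a conjectured bound on the Hellinger distance in terms of
the Kullback-Leibler divergence is false. How large a sample space
must one search to find a counterexample? A theorem of Guntuboyina,
Saha and Schiebinger~\cite{GSS} says that three points are enough. The
purpose of this paper is to give a simple reason: from any
counterexample, one can keep at most three sample points, rescale
their masses and throw the rest of the space away.

To state the general problem, take a convex function
$f:(0,\infty)\to\R$ with $f(1)=0$. Write
$f(0):=\lim_{x\downarrow0}f(x)$ and
$f'(\infty):=\lim_{x\uparrow\infty}f(x)/x$, both of which lie in
$(-\infty,\infty]$. Probability measures $P$ and $Q$ with densities
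$p$ and $q$ under any common dominating measure have $f$-divergence
\begin{equation*}
D_f(P\|Q):=\int_{q>0}f\left(\frac pq\right)dQ+f'(\infty)P\{q=0\},
\end{equation*}
where $\infty\cdot0=0$. For divergences $D_f,D_{f_1},\dots,D_{f_m}$
and real numbers $D_1,\dots,D_m\ge0$, the sharp upper and lower bounds
on $D_f$ are
\begin{align*}
A(D_1,\dots,D_m)&:=\sup\{D_f(P\|Q):D_{f_i}(P\|Q)\le D_i\text{ for all }i\},\\
B(D_1,\dots,D_m)&:=\inf\{D_f(P\|Q):D_{f_i}(P\|Q)\ge D_i\text{ for all }i\}.
\end{align*}
Here the sample space is unrestricted and $\inf\emptyset=\infty$. The
main result of~\cite{GSS} is that $A$ can be computed on $m+2$ points.
The same is shown there for $B$ if each $D_{f_i}$ is \emph{finite},
meaning that $\sup_{P,Q}D_{f_i}(P\|Q)<\infty$.

The proof in~\cite{GSS} is the only one that we know of in the
literature. It encodes $(P,Q)$ by a concave function and represents
each divergence as an integral of that function. It then proves
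compactness of the constraint set in a function space, applies
Choquet's theorem, and shows that the extreme points come from finite
sample spaces. A shorter argument, attributed in~\cite[Section
4.2]{GSS} to a referee, extends the joint range theorem of
Harremo\"es and Vajda~\cite{HV} (see also~\cite[Section 7.4]{PW}). It
quotes the refinement of Carath\'eodory's theorem for connected sets,
and it yields $m+3$ points instead of $m+2$. Recently,
Sason~\cite{Sason} solved an instance with two chi-squared constraints
explicitly, noting that it is a moment problem for the likelihood
ratio.

Our proof rests on the fact that multiplying $p(x)$ and $q(x)$ by a
common weight leaves their ratio unchanged. Every $f$-divergence is
therefore linear in the weights. Preserving the two total masses and
the $m$ constrained divergences imposes $m+2$ linear equations, and so
$m+2$ nonzero weights suffice. No representation theorem, compactness
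or extreme point is needed. We work under $P+Q$, so that, unlike in
the referee's argument, no extra point has to be set aside for
$\{q=0\}$.

The ingredients are not new. Common reweighting is the perturbation
used in~\cite[Section 3.3]{GSS} to study extreme points, and the use
of $P+Q$ goes back to Blackwell's standard
measure~\cite{Blackwell}. Lemma~\ref{sum} and the idea of its proof
are due to Richter~\cite{Richter}; see also
Rogosinski~\cite{Rogosinski}, and~\cite{DS} for the history.
Lemma~\ref{few} uses the elimination step from Carath\'eodory's theorem
and linear programming. Reductions of this kind are standard for
moment problems~\cite{Kemperman,Winkler,SDR,Pinelis}. Our contribution
is to show that these two short steps, both proved in full below,
give the whole theorem of~\cite{GSS} directly on the original sample
space, together with the case left open there.

Section~\ref{result} states the theorem and Section~\ref{proof}
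contains its entire proof. Section~\ref{remarks}, on which that proof
does not depend, treats inactive constraints, joint ranges and
tightness.

\section{Main Result}\label{result}

Write $\Ps_n$ for the set of probability measures on $\{1,\dots,n\}$.
Adding points of mass zero changes no divergence, so we regard $\Ps_n$
as a subset of $\Ps_{n+1}$. Define $A_n$ and $B_n$ in the same way as
$A$ and $B$, with the added restriction $P,Q\in\Ps_n$.

\begin{theorem}\label{main}
For arbitrary divergences $D_f,D_{f_1},\dots,D_{f_m}$ and all real
numbers $D_1,\dots,D_m\ge0$,
\begin{equation}\label{mainA}
A(D_1,\dots,D_m)=A_{m+2}(D_1,\dots,D_m)
\end{equation}
and
\begin{equation}\label{mainB}
B(D_1,\dots,D_m)=B_{m+2}(D_1,\dots,D_m).
\end{equation}
\end{theorem}

This is~\cite[Theorem 2.1]{GSS}, except that~\eqref{mainB} is proved
there only for finite $D_{f_1},\dots,D_{f_m}$. In particular, it covers
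the case in which $D_f$ and some $D_{f_i}$ are both non-finite, which
is left unresolved in~\cite[Section 4.4]{GSS}.

\section{Proof of the Main Result}\label{proof}

\subsection{Reweighting}

Let $P$ and $Q$ be probability measures on a space $\samp$. Put
$\lambda:=P+Q$ and choose densities $p,q\ge0$ with $p+q=1$ everywhere.
For every divergence $D_f$, the definition reads
\begin{equation*}
D_f(P\|Q)=\int r_f\,d\lambda,\qquad\text{where}\quad
r_f:=\begin{cases}qf(p/q)&\text{if }q>0,\\ f'(\infty)&\text{if }q=0.\end{cases}
\end{equation*}
By convexity, $f(x)\ge a(x-1)$ for some $a\in\R$, and so
$r_f\ge a(p-q)\ge-|a|$. Hence $r_f$ is integrable when
$D_f(P\|Q)<\infty$. In all cases $\min(r_f,N)$ is integrable, and
monotone convergence gives
\begin{equation}\label{trunc}
\int\min(r_f,N)\,d\lambda\uparrow D_f(P\|Q)\qquad\text{as }N\to\infty.
\end{equation}
We treat integrable functions as real-valued, deleting a null set from
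$\samp$ when necessary.

Suppose that points $x_1,\dots,x_n\in\samp$ and weights
$w_1,\dots,w_n>0$ satisfy $\sum_jw_jp(x_j)=\sum_jw_jq(x_j)=1$. They
define a \emph{reweighted pair} $P',Q'\in\Ps_n$ by
$P'\{j\}:=w_jp(x_j)$ and $Q'\{j\}:=w_jq(x_j)$. The weights cancel in
the likelihood ratios, so
\begin{equation}\label{linear}
D_f(P'\|Q')=\sum_{j=1}^nw_jr_f(x_j)\qquad\text{for every divergence }D_f.
\end{equation}

\subsection{Reduction to Finitely Many Points}

\begin{lemma}[Richter]\label{sum}
If $H:\samp\to\R^k$ is integrable, then $\int H\,d\lambda$ equals a
finite, possibly empty, sum $\sum_jw_jH(x_j)$ with $x_j\in\samp$ and
$w_j>0$.
\end{lemma}

\begin{proof}
Among the measurable sets $E$ with null complement, choose one for
which the linear span $V$ of $H(E)$ has the least dimension. Then
$b:=\int H\,d\lambda$ lies in $V$. The sums in the statement with all
$x_j\in E$ form a convex cone $K\subseteq V$ containing $0$.

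Suppose that $b\notin K$. In finite dimensions, a point outside a
convex set, closed or not, can be weakly separated from it. Since $K$
is a cone, this gives a nonzero $u\in V$ with
$u\cdot b\le0\le u\cdot v$ for all $v\in K$. The function $u\cdot H$
is then nonnegative on $E$ and has integral $u\cdot b\le0$, so it
vanishes almost everywhere. Replacing $E$ by $E\cap\{u\cdot H=0\}$
lowers the dimension of $V$, a contradiction.
\end{proof}

\subsection{Reduction to $m+2$ Points}

\begin{lemma}\label{few}
Let $g,g_1,\dots,g_m:\samp\to\R$ be integrable and put
$h:=(p,q,g_1,\dots,g_m)$. There are $n\le m+2$ points $x_j\in\samp$
and weights $w_j>0$ such that
\begin{equation}\label{match}
\sum_{j=1}^nw_jh(x_j)=\int h\,d\lambda
\qquad\text{and}\qquad
\sum_{j=1}^nw_jg(x_j)\ge\int g\,d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{sum} with $H=(h,g)$, we can satisfy~\eqref{match} for
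some $n$. Take the least such $n$, and suppose that $n>m+2$. The
vectors $h(x_j)\in\R^{m+2}$ then obey a nontrivial relation
$\sum_jc_jh(x_j)=0$, whose sign we choose so that
$\sum_jc_jg(x_j)\le0$. Adding the first two coordinates of the
relation gives $\sum_jc_j=0$, so some $c_j$ is positive. Let
$\tau:=\min\{w_j/c_j:c_j>0\}$. The weights $w_j-\tau c_j$ are
nonnegative and satisfy~\eqref{match}, and at least one of them is
zero. This contradicts the minimality of $n$.
\end{proof}

Since $\int p\,d\lambda=\int q\,d\lambda=1$, the points and weights in
Lemma~\ref{few} always define a reweighted pair $P',Q'\in\Ps_{m+2}$.

\subsection{Completion of the Proof}\label{complete}

We omit the arguments $D_1,\dots,D_m$. The inequalities $A_{m+2}\le A$
and $B_{m+2}\ge B$ hold by definition.

For~\eqref{mainA}, let $D_{f_i}(P\|Q)\le D_i$ for all $i$. Apply
Lemma~\ref{few} with $g_i=r_{f_i}$ and $g=\min(r_f,N)$.
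By~\eqref{linear} and~\eqref{match}, the reweighted pair satisfies
\begin{equation*}
D_{f_i}(P'\|Q')=D_{f_i}(P\|Q)\le D_i
\qquad\text{and}\qquad
D_f(P'\|Q')\ge\int\min(r_f,N)\,d\lambda.
\end{equation*}
Thus $A_{m+2}\ge\int\min(r_f,N)\,d\lambda$ for every $N$, and
$A_{m+2}\ge D_f(P\|Q)$ by~\eqref{trunc}. Hence $A_{m+2}\ge A$.

For~\eqref{mainB}, let $D_{f_i}(P\|Q)\ge D_i$ for all $i$. We must show
that $B_{m+2}\le D_f(P\|Q)$, so we may assume that $D_f(P\|Q)<\infty$.
Choose integrable functions $g_i\le r_{f_i}$ with
$\int g_i\,d\lambda\ge D_i$: take $r_{f_i}$ itself if it is
integrable, and otherwise, by~\eqref{trunc}, take $\min(r_{f_i},N)$
with $N$ large. Apply Lemma~\ref{few} with these $g_i$ and $g=-r_f$.
By~\eqref{linear} and~\eqref{match},
\begin{equation*}
D_{f_i}(P'\|Q')\ge\int g_i\,d\lambda\ge D_i
\qquad\text{and}\qquad
D_f(P'\|Q')\le D_f(P\|Q).
\end{equation*}
Hence $B_{m+2}\le B$, and Theorem~\ref{main} is proved. \qed

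\section{Remarks and Extensions}\label{remarks}

\subsection{Inactive Constraints}

A refinement in~\cite[Section 4.1]{GSS} says that it suffices to
consider, for $k=0,\dots,m$, the feasible pairs in $\Ps_{k+2}$ at which
exactly $k$ constraints hold with equality. To recover it for $A$,
keep the points $x_1,\dots,x_n$ and the function $g$ from
Section~\ref{complete}, and maximize $\sum_jw_jg(x_j)$ over the nonempty
bounded polyhedron
\begin{equation*}
\Big\{w\in[0,\infty)^n:\ \sum_jw_jp(x_j)=\sum_jw_jq(x_j)=1,\quad
\sum_jw_jr_{f_i}(x_j)\le D_i\text{ for all }i\Big\}.
\end{equation*}
The maximum is attained at a vertex, where at least $n$ of the defining
conditions are equalities. If exactly $k$ of these are divergence
constraints, then at least $n-k-2$ weights vanish, as required. With
the divergence constraints reversed, the same argument applies to $B$
when $D_{f_1},\dots,D_{f_m}$ are finite.

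\subsection{Joint Ranges}

The joint range $\jr(f_1,\dots,f_m)$ consists of those vectors
$(D_{f_1}(P\|Q),\dots,D_{f_m}(P\|Q))$ that lie in $\R^m$. Let
$\jr_n(f_1,\dots,f_m)$ be the part of it attained by $P,Q\in\Ps_n$. The
identity $\jr=\jr_{m+2}$ is proved in~\cite{HV} for $m=2$ and
in~\cite[Theorem 4.1]{GSS} for all $m$. Running the latter argument
under $P+Q$ instead of $Q$ saves a point. The second paragraph of the
proof below is a version of the classical argument for Fenchel's
refinement~\cite{Fenchel} of Carath\'eodory's theorem.

\begin{theorem}\label{range}
For all $m\ge1$ and all divergences $D_{f_1},\dots,D_{f_m}$,
\begin{equation*}
\jr(f_1,\dots,f_m)=\jr_{m+1}(f_1,\dots,f_m).
\end{equation*}
\end{theorem}

\begin{proof}
Put $\phi_i(t):=(1-t)f_i(t/(1-t))$ for $0\le t<1$ and
$\phi_i(1):=f_i'(\infty)$, so that $r_{f_i}=\phi_i(p)$. The set $I$ on
which all the $\phi_i$ are finite is an interval containing $(0,1)$,
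and the curve
\begin{equation*}
\gamma(t):=(t,1-t,\phi_1(t),\dots,\phi_m(t))\in\R^{m+2}
\end{equation*}
is continuous on $I$. Suppose that $D_{f_i}(P\|Q)<\infty$ for all $i$.
Then $p\in I$ almost everywhere, and Lemma~\ref{sum} with
$H=\gamma(p)$ gives
\begin{equation*}
b:=(1,1,D_{f_1}(P\|Q),\dots,D_{f_m}(P\|Q))=\sum_{j=1}^nw_j\gamma(t_j)
\end{equation*}
with $w_j>0$ and $t_j\in I$. Take $n$ minimal among all such
representations. The vectors $v_j:=w_j\gamma(t_j)$ are linearly
independent, since a relation would let us remove a term as in
Lemma~\ref{few}. In particular, $n\le m+2$.

Suppose that $n=m+2$. The $v_j$ then form a basis, so
$\gamma(t)=\sum_jc_j(t)v_j$ with continuous coefficients $c_j$. The
function $c_1-\max_{j\ge2}c_j$ is positive at $t_1$ and negative at
$t_2$, so it vanishes at some $s\in I$. Thus $M:=\max_jc_j(s)$ is
attained by at least two indices. Adding the first two coordinates of
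$\gamma(s)$ gives $\sum_jc_j(s)w_j=1$, so $M>0$. In the identity
\begin{equation*}
b=\frac{\gamma(s)}{M}+\sum_{j=1}^n\left(1-\frac{c_j(s)}{M}\right)v_j,
\end{equation*}
all coefficients are nonnegative and at most $n-1$ are nonzero, which
contradicts minimality.

Therefore $n\le m+1$. The pair given by $P'\{j\}:=w_jt_j$ and
$Q'\{j\}:=w_j(1-t_j)$ lies in $\Ps_n$ and has the same $m$ divergences
as $(P,Q)$.
\end{proof}

In~\cite[Section 4.2]{GSS}, the bound $m+2$ for joint ranges is
described as tight, with a reference to~\cite{HV}.
Theorem~\ref{range} corrects this remark. It is consistent with the
example of total variation and Jensen-Shannon divergence
in~\cite{HV}, where two points fail and three suffice.

\subsection{Tightness}

An example in~\cite[Section 4.3]{GSS} shows that $m+2$ cannot be
lowered in~\eqref{mainA} when $m=1$. We give one for every $m\ge1$.

A continuous convex function $\phi$ on $[0,1]$ defines the divergence
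$\int(\phi(p)-\phi(1/2))\,d\lambda$, whose generator is
$(1+x)\left(\phi(x/(1+x))-\phi(1/2)\right)$. Let $t_j:=j/(m+1)$ for
$0\le j\le m+1$. Let $D_f$ correspond to $\phi(t)=t^2$, and let
$D_{f_i}$ correspond to $\phi(t)=|t-t_i|$ for $1\le i\le m$. Define
\begin{equation*}
P^*\{j\}:=\frac{2t_j}{m+2},\qquad Q^*\{j\}:=\frac{2(1-t_j)}{m+2}
\qquad\text{for }0\le j\le m+1,
\end{equation*}
and set $D_i:=D_{f_i}(P^*\|Q^*)$. Write $\lambda^*:=P^*+Q^*$ and
$p^*(j):=t_j$.

The piecewise linear function $L$ that interpolates $t^2$ at the nodes
$t_j$ is an affine function plus $(m+1)^{-1}\sum_{i=1}^m|t-t_i|$, and
it exceeds $t^2$ strictly between the nodes. Every pair that is
feasible for $A$ therefore satisfies
\begin{equation*}
\int p^2\,d\lambda\le\int L(p)\,d\lambda\le\int L(p^*)\,d\lambda^*
=\int(p^*)^2\,d\lambda^*.
\end{equation*}
So $(P^*,Q^*)$ is optimal. For any optimal pair, $p$ takes values in
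the nodes almost everywhere, and all $m$ constraints are equalities.
The functions $1,t,|t-t_1|,\dots,|t-t_m|$ span all functions on the
nodes, so this forces $\lambda\{p=t_j\}=2/(m+2)$ for every $j$. Hence
no pair in $\Ps_{m+1}$ is optimal. These divergences are continuous on
the compact set $\Ps_{m+1}\times\Ps_{m+1}$, so the supremum $A_{m+1}$
is attained, and we conclude that $A_{m+1}<A$.

The joint range of these $m+1$ divergences is thus not attained on
$m+1$ points. Theorem~\ref{range} is therefore tight for two or more
divergences. It is also tight for a single divergence, because
$\jr_1(f_1)=\{0\}$.

\end{document}
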